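\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}

\title[Record returns of Sturmian unimodal maps]{Record returns, invariant measures, and the Collet--Eckmann condition for long-branched Sturmian unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olivares-Vinales proved that long-branched Sturmian $S$-unimodal maps are never Collet--Eckmann, and gave arithmetic conditions for the existence and nonexistence of an absolutely continuous invariant probability measure. We give short proofs of these theorems, based on an application of the Koebe principle at the one-sided closest returns of the underlying rotation. We use no principal nest, no decay of geometry, and no theorem about Collet--Eckmann maps. The conclusions are also stronger. The upper Lyapunov exponent of the critical value is zero, the invariant measure exists for almost every angle and every critical order, and the nonexistence criterion depends only on the angle.
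\end{abstract}

\maketitle

\section{Introduction}

A unimodal map is \emph{long-branched} when its kneading map is bounded. Bruin \cite{Bru94} showed that such a map induces a Markov map, and reduced the existence of an absolutely continuous invariant probability measure (acip) to the integrability of the inducing time.

For some long-branched maps the critical orbit is modelled on an irrational rotation. Bl\'e \cite{Ble} studied these maps in the quadratic family. Anu\v{s}i\'c, Bruin, and \v{C}in\v{c} \cite{ABC}, developing examples from Bruin's thesis, obtained them from stunted Lorenz maps, and Alvin and \v{C}in\v{c} \cite{AC} analyzed their recurrence. Olivares-Vinales \cite{OV} characterized them by their kneading maps and proved three metric theorems about them: a criterion for the existence of an acip, a criterion for its nonexistence, and the failure of the Collet--Eckmann condition.

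Each of these theorems has its own machinery in \cite{OV}. Existence rests on a uniform version of Shen's decay of geometry \cite{Shen}, on Bl\'e's bound for central cascades, and on a theorem of Bruin, Shen, and van Strien \cite{BSvS}. Nonexistence rests on Bruin's criterion and a recurrence estimate of Nowicki and Przytycki \cite{NP}. The Collet--Eckmann condition is excluded by combining Nowicki's exponential shrinking theorem \cite{Now}, another estimate from \cite{NP}, and a sum of word frequencies over all scales.

Here we derive all three from one observation. If $n$ is a large time at which the rotation makes a closest return from the right, then $f^{n-1}$ maps a neighborhood of the critical value diffeomorphically onto a fixed neighborhood of the critical point. The only results of smooth dynamics that we quote are the Koebe principle and the absence of wandering intervals.

\subsection{Statement of the main results}

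The four statements below contain Theorems 1.1--1.4 of \cite{OV}, in the same order. We write $S_0<S_1<\cdots$ for the cutting times of a unimodal map and $Q$ for its kneading map; see \S\ref{sec:prelim}. The first statement describes the class.

\begin{theorem}\label{thm:comb}
Let $f$ be a unimodal map with $Q\le1$. The word $Q(1)Q(2)\cdots$ is Sturmian if and only if there is an irrational $\omega\in(0,1)$ with
\begin{equation}\label{eq:Q}
Q(k)=\lfloor k\omega\rfloor-\lfloor(k-1)\omega\rfloor\qquad(k\ge1).
\end{equation}
The number $\omega$ is then unique, and $S_k=1+k+\lfloor k\omega\rfloor=1+\lfloor k(1+\omega)\rfloor$ for $k\ge0$.
\end{theorem}

The \emph{angle} of such a map is $\gamma=\omega/(1+\omega)\in(0,1/2)$. Let $\cS_\gamma^\ell$ be the set of $S$-unimodal maps of angle $\gamma$ and critical order $\ell$. Write $\gamma=[a_1,a_2,\ldots]$, with convergents $p_n/q_n$. In the next three theorems, $\gamma\in(0,1/2)$ is any irrational number and $\ell>1$ is arbitrary.

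\begin{theorem}\label{thm:acip}
Put $P_n=\prod_{i=1}^n(1+a_{2i}/\ell)$. If $\log a_{2n+1}=o(P_n)$, then every $f\in\cS_\gamma^\ell$ has an acip.
\end{theorem}

In \cite{OV} it is assumed that $\ell\le2$ and that $\limsup \ell^{a_{2n+1}}/n<\eta_\ell$ for a certain constant $\eta_\ell$. This forces $a_{2n+1}=O(\log n)$. Since $P_n\ge(1+1/\ell)^n$, Theorem~\ref{thm:acip} gives that result with any value of $\eta_\ell$. It also applies to Lebesgue almost every angle, because almost surely $a_n\le n^2$ for large $n$.

\begin{theorem}\label{thm:noacip}
If $\sum_{n\ge1}a_{2n+1}(q_{2n}-p_{2n})\Lambda^{-q_{2n}}=+\infty$ for some $\Lambda>1$, then no $f\in\cS_\gamma^\ell$ has an acip.
\end{theorem}

In \cite{OV} the series is required to diverge for a particular constant $\Lambda_f>1$ depending on the map.

\begin{theorem}\label{thm:CE}
Every $f\in\cS_\gamma^\ell$, with critical point $c$, satisfies
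\[\limsup_{n\to\infty}\frac1n\log|Df^n(f(c))|=0.\]
In particular, $f$ is not Collet--Eckmann.
\end{theorem}

The main simplification is in Theorems~\ref{thm:acip} and~\ref{thm:CE}, whose proofs differ from those in \cite{OV}. For Theorem~\ref{thm:comb} we only shorten the argument given there. For Theorem~\ref{thm:noacip} we keep the strategy of \cite{Ble,OV} and supply a sharper recurrence bound.

\subsection{Organization}

Section~\ref{sec:prelim} fixes conventions and lists the classical facts we need. Section~\ref{sec:classes} proves Theorem~\ref{thm:comb} and the basic derivative estimates, Proposition~\ref{prop:key}. Theorems~\ref{thm:acip}, \ref{thm:noacip}, and~\ref{thm:CE} are proved in \S\ref{sec:acip}, \S\ref{sec:noacip}, and \S\ref{sec:CE}. The last section can be read directly after \S\ref{sec:classes}. Lemmas~\ref{lem:suff} and~\ref{lem:nec} are the two halves of Bruin's criterion, which \cite{OV} quotes without proof. We prove them for completeness, and a reader who accepts the criterion may skip these two proofs.

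\section{Preliminaries}\label{sec:prelim}

We write $[x,y]$ and $(x,y)$ for intervals with endpoints $x,y$ in either order, and $|A|$ for Lebesgue measure. The constants implicit in $\lesssim$, $\gtrsim$, and $\asymp$ depend only on the map.

\subsection{Unimodal maps}

Our conventions are those of \cite{OV}, with the turning point translated to $c=0$. A \emph{unimodal map} is a continuous self-map $f$ of a compact interval $I$, strictly increasing to the left of the interior point $0$ and strictly decreasing to its right, with $f(\partial I)\subset\partial I$. We put $c_n=f^n(0)$ and assume $c_2<0<c_1$ and $c_2<c_3$.

The map is \emph{$S$-unimodal of order $\ell>1$} if it is $C^1$, its only critical point is $0$, it is $C^3$ with negative Schwarzian derivative away from $0$, and $|\psi\circ f|=|\phi|^\ell$ near $0$ for $C^3$ diffeomorphisms with $\phi(0)=\psi(c_1)=0$. Thus
\begin{equation}\label{eq:nonflat}
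|Df(x)|\asymp|x|^{\ell-1},\qquad |f(x)-c_1|\asymp|x|^\ell\qquad(x\in I).
\end{equation}
As in \cite{OV}, $S$-unimodal maps are assumed to have no attracting or parabolic cycle. Such a map is \emph{Collet--Eckmann} if $\liminf\frac1n\log|Df^n(c_1)|>0$.

We use two classical properties of these maps; see \cite[Chapters II and IV]{dMvS}.
\begin{itemize}
\item \emph{No homtervals.} Every nondegenerate interval has an iterate that contains $0$.
\item \emph{Koebe principle.} Let $f^n\colon T\to V$ be a diffeomorphism of intervals, and let $V'\subset V$ be an interval such that both components of $V\setminus V'$ have length at least $b|V'|$. Then $|Df^n|$ varies by a factor at most $(1+1/b)^2$ on $T\cap f^{-n}(V')$.
\end{itemize}

\subsection{Cutting times and the separation time}

For the facts in this subsection see \cite{Bru95} and \cite[Section 4]{ABC}. Let $H_1=[0,c_1]$. Let $H_{n+1}=[c_{n+1},c_1]$ if $0\in H_n$, and $H_{n+1}=f(H_n)$ otherwise. The integers $n$ with $0\in H_n$ are the \emph{cutting times} $S_0=1,S_1=2,\ldots$. The \emph{kneading map} is defined by $S_k-S_{k-1}=S_{Q(k)}$ and $Q(0)=0$. In the lexicographic order it satisfies
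\begin{equation}\label{eq:adm}
(Q(k+j))_{j\ge1}\succeq\bigl(Q(Q(Q(k))+j)\bigr)_{j\ge1}\qquad(k\ge1).
\end{equation}

If the critical orbit is finite, then the set of cutting times is eventually periodic. Suppose that the orbit is infinite, and put $e_n=1$ if $c_n>0$ and $e_n=0$ if $c_n<0$. Then
\begin{equation}\label{eq:cut}
S_k=\min\{n>S_{k-1}: e_n\ne e_{n-S_{k-1}}\}.
\end{equation}
Define the \emph{separation time} of $x\in I$ by
\[\tau(x)=\inf\{r\ge1: 0\in f^r([0,x])\}.\]
It does not decrease as $x$ moves towards $0$, and $f^r$ is monotone on $[0,x]$ for $r\le\tau(x)$. For $m\ge1$, the number $\tau(c_m)$ is the least $r$ with $e_{m+r}\ne e_r$. It is also the largest $r$ for which $f^r$ is monotone on $[0,c_m]$.

If $f$ is $S$-unimodal, then $\tau(x)<\infty$ for $x\neq0$, since there are no homtervals. The function $\tau$ jumps at the \emph{closest precritical points} $z_k^-<0<z_k^+$, $k\ge0$. These tend monotonically to $0$ and satisfy
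\[f(z_k^-)=f(z_k^+),\qquad f^{S_k}(z_k^\pm)=0,\qquad \tau=S_{k+1}\ \text{ on }\ W_k^\pm:=(z_{k+1}^\pm,z_k^\pm).\]

\subsection{Continued fractions}

Let $\theta_n$ be the fractional part of $n\gamma$, and let $\|\cdot\|$ be the distance to the nearest integer. We have $q_{k+1}=a_{k+1}q_k+q_{k-1}$ and, see \cite{Khi},
\begin{equation}\label{eq:best}
\min_{0<r<q_{k+1}}\|r\gamma\|=\|q_k\gamma\|\in\Bigl(\frac1{2q_{k+1}},\frac1{q_{k+1}}\Bigr),
\qquad \theta_{q_{2k}}=\|q_{2k}\gamma\|>a_{2k+2}\|q_{2k+1}\gamma\|.
\end{equation}
Call $n\ge1$ a \emph{record} if $\theta_n<\theta_r$ for all $0<r<n$. It is classical that the integers
\begin{equation}\label{eq:records}
q_{2k}+iq_{2k+1},\qquad k\ge0,\quad 0\le i\le a_{2k+2},
\end{equation}
are records. Indeed, by \eqref{eq:best}, for $1\le r\le q_{2k+1}$ and $0\le j\le i$ we have $\theta_{r+jq_{2k+1}}=\theta_r-j\|q_{2k+1}\gamma\|$, which is least when $r=q_{2k}$ and $j=i$.

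\subsection{Sturmian words}

An infinite binary word is \emph{Sturmian} if it has exactly $n+1$ factors of each length $n$. We use the following facts, which go back to Morse and Hedlund; see \cite[Section 2.1]{Lot}. For irrational $\omega\in(0,1)$, the word $u_\omega=(\lfloor k\omega\rfloor-\lfloor(k-1)\omega\rfloor)_{k\ge1}$ is Sturmian. Conversely, every Sturmian word has the same factors as one such $u_\omega$.

\section{Sturmian kneading classes and record returns}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
Put $w=Q(1)Q(2)\cdots$. If \eqref{eq:Q} holds, then $w=u_\omega$ is Sturmian. Conversely, let $w$ be Sturmian, with the same factors as $u_\omega$. Each factor of length $n$ has at least $\lfloor n\omega\rfloor$ ones, and the prefix of $u_\omega$ has exactly that many. Hence $u_\omega\preceq w$. Since $Q\circ Q=0$, condition \eqref{eq:adm} says that no shift of $w$ is smaller than $w$. Every prefix of $u_\omega$ begins some shift of $w$, so $w\preceq u_\omega$. Thus $w=u_\omega$.

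The number $\omega$ is the frequency of ones in $w$, so it is unique. Summing $S_k-S_{k-1}=1+Q(k)$ gives the formula for $S_k$.
\end{proof}

From now on we fix $f\in\cS_\gamma^\ell$. Its cutting times $S_k=1+\lfloor k/(1-\gamma)\rfloor$ have irrational density. So the critical orbit is infinite, and $c_n\notin\{0\}\cup\partial I$ for $n\ge1$.

\subsection{Separation times along the critical orbit}

The next lemma is the form in which we use the rotation coding of \cite{ABC,AC,OV}.

\begin{lemma}\label{lem:tau}
Let $m\ge1$. If $\theta_m\ge\gamma$, then $\tau(c_m)\le2$. If $\theta_m<\gamma$, then
\[\tau(c_m)=\min\{r\ge1:\theta_m+\theta_r>1\}.\]
\end{lemma}

\begin{proof}
Put $s_n=\lfloor n\gamma\rfloor-\lfloor(n-1)\gamma\rfloor$, so that $s_n=1$ if $\theta_n<\gamma$ and $s_n=0$ otherwise. An integer $n\ge1$ is a cutting time exactly when $(n-1)(1-\gamma)\le k<n(1-\gamma)$ for some integer $k$, that is, when $s_n=0$. By \eqref{eq:cut}, $\tau(c_{S_k})=S_{k+1}-S_k\le2$. This proves the first assertion.

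Since $e_1e_2=10$, \eqref{eq:cut} also shows that each block $e_{S_{k-1}+1}\cdots e_{S_k}$ is $0$ or $11$. So $e_1+\dots+e_n$ is odd exactly at the cutting times, and therefore $e_n\equiv s_{n-1}+s_n\pmod 2$ for $n\ge1$. If $\theta_m<\gamma$, then $s_m=s_0=1$. Hence the three equalities
\[e_{m+r}=e_r,\qquad s_{m+r}=s_r,\qquad\lfloor(m+r)\gamma\rfloor=\lfloor m\gamma\rfloor+\lfloor r\gamma\rfloor\]
first fail at the same $r\ge1$. The last one fails exactly when $\theta_m+\theta_r>1$.
\end{proof}

Together with \eqref{eq:best}, the lemma gives, for $k\ge1$,
\begin{equation}\label{eq:follow}
\tau(c_n)\ge q_{2k+1}\quad\text{for every record } n\ge q_{2k}.
\end{equation}
In particular, $c_n\to0$ along the records.

\subsection{Derivatives at record returns}

Fix $\delta>0$ such that $(-3\delta,3\delta)\subset I$ and $\tau>2$ on this interval. Fix an integer $r_0>\max\{\tau(-\delta),\tau(\delta)\}$, so that $\tau(x)\ge r_0$ implies $|x|<\delta$. Call a record $n$ \emph{deep} if $\tau(c_n)\ge r_0$. By \eqref{eq:follow}, all large records are deep.

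The following lemma can also be read off from Bruin's description of the extended Hofbauer tower \cite[Lemma 2]{Bru95}, since the records greater than $1$ are the co-cutting times \cite{ABC,AC,OV}. We give a direct proof.

\begin{lemma}\label{lem:space}
If $n$ is a deep record, then $f^{n-1}$ maps an interval around $c_1$ diffeomorphically onto $(-3\delta,3\delta)$.
\end{lemma}

\begin{proof}
Let $y$ be an endpoint of the maximal interval around $c_1$ on which $f^{n-1}$ is monotone. Since $|c_n|<\delta$, it suffices to show that $|f^{n-1}(y)|\ge3\delta$. This is clear if $y\in\partial I$. Otherwise $f^{k-1}(y)=0$ for some $0<k<n$. Then $f^{n-1}(y)=c_{n-k}$, and $f^{n-k}$ is monotone on $[0,c_k]$, so $n-k\le\tau(c_k)$.

Because $n$ is a record, $\theta_k+\theta_{n-k}$ equals $1+\theta_n$ and not $\theta_n$. If $\theta_k<\gamma$, it follows that $\theta_{n-k}>1-\gamma>\gamma$. If $\theta_k\ge\gamma$, then $n-k\le2$ by Lemma~\ref{lem:tau}, so $\theta_{n-k}\in\{\gamma,2\gamma\}$. In both cases Lemma~\ref{lem:tau} gives $\tau(c_{n-k})\le2$, and so $|c_{n-k}|\ge3\delta$.
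\end{proof}

Let $T_n\ni c_1$ be the part of this interval that is mapped onto $(-2\delta,2\delta)$. By the Koebe principle,
\begin{equation}\label{eq:dist}
|Df^{n-j}|\text{ varies by a factor at most $25$ on }f^{j-1}(T_n),\qquad 1\le j<n.
\end{equation}
Put $D_n=|Df^{n-1}(c_1)|$.

\begin{proposition}\label{prop:key}
There is $C\ge1$ such that the following hold for every deep record $n$.
\begin{enumerate}
\item[(a)] If $\tau(x)\ge n+r_0$, then $|x|\le CD_n^{-1/\ell}$ and $|Df^n(x)|\le CD_n^{1/\ell}$.
\item[(b)] If $n'>n$ is a deep record, then $D_{n'}\ge D_n/(C|c_n|)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Since $[0,f^n(x)]\subset[0,c_n]\cup f^n([0,x])$, we have $\tau(f^n(x))\ge\min\{\tau(c_n),\tau(x)-n\}\ge r_0$. So $|f^n(x)|<\delta$. As $f^n$ is monotone on $[0,x]$, this gives $f(x)\in T_n$. By \eqref{eq:nonflat} and \eqref{eq:dist},
\[D_n|x|^\ell\asymp|f^n(x)-c_n|\le2\delta,\qquad |Df^n(x)|\asymp D_n|x|^{\ell-1}\lesssim D_n^{1/\ell}.\]

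(b) The map $f^{n'-n}$ is a diffeomorphism on $J=f^{n-1}(T_{n'})$, so $0\notin J$. Hence one component of $J\setminus\{c_n\}$ has length at most $|c_n|$. Its image has length at least $\delta$. By \eqref{eq:dist}, $D_{n'}/D_n=|Df^{n'-n}(c_n)|\ge\delta/(25|c_n|)$.
\end{proof}

Since $c_n\to0$ along the records, (b) shows that $D_n$ eventually at least doubles from each record to the next. The exponent $1/\ell$ in (a) is the one familiar from the bound periods of Benedicks and Carleson \cite{BC}, where it serves as a lower bound.

\section{Existence of an acip}\label{sec:acip}

The following criterion, and the induced map in its proof, are due to Bruin \cite{Bru94}.

\begin{lemma}\label{lem:suff}
If $\int_I\tau\,dx<\infty$, then $f$ has an acip.
\end{lemma}

\begin{proof}
On $X=(z_0^-,z_0^+)$, up to a countable set, define $F=f^{S_k}$ on $W_k^\pm$. Let $z_{-1}^\pm$ be the endpoints of $I$. The map $f^{S_k}$ is a diffeomorphism on $(0,z_{k-1}^\pm)$. It sends $z_{k-1}^\pm$ into $\{c_1,c_2\}\cup\partial I$, and it sends $z_k^\pm$, $z_{k+1}^\pm$, $0$ to $0$, $\zeta$, $c_{S_k}$, for some point $\zeta$. With $d=S_{k+1}-S_k\le2$, the map $f^d$ is monotone on $[0,\zeta]$ and $f^d(\zeta)=0$. So $F(W_k^\pm)=(0,\zeta)$ is one of the four intervals $(0,z_0^\pm)$, $(0,z_1^\pm)$, and $F$ is Markov. Moreover $|f^d(c_{S_k})|\ge3\delta$, because $\tau(c_{S_{k+1}})\le2$. Hence $|c_{S_k}-\zeta|\ge\e$ for some $\e>0$ independent of $k$.

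Enlarge each of the four intervals $Y=(0,\zeta)$ to $Y^*$ by adding length $\e$ at $\zeta$ and length $\e'$ at $0$. For small $\e'>0$, each branch $F\colon W_k^\pm\to Y$ extends to a diffeomorphism from an interval $W^*\subset(0,z_{k-1}^\pm)$ onto $Y^*$. If $W_k^\pm\subset(0,z_i^\pm)$ with $i\in\{0,1\}$, then $W^*\subset(0,z_i^\pm)^*$. This is automatic for $k>i$, and it holds in the four cases $k=i$ once $\e'$ is small enough. By induction, every branch of every $F^n$ extends to a diffeomorphism onto some $Y^*$. By the Koebe principle, these branches have uniformly bounded distortion.

Summing over branches gives $|F^{-n}(A)|\lesssim|A|$ for all $n$ and all Borel sets $A$. The Ces\`aro averages of the images of Lebesgue measure under $F^n$ therefore have uniformly bounded densities. A weak-$*$ limit point in $L^\infty$ is the density of a nonzero $F$-invariant measure $\nu$. The measure $\sum_{k,\pm}\sum_{0\le j<S_k}f^j_*(\nu|_{W_k^\pm})$ is $f$-invariant and absolutely continuous, and its mass is $\lesssim\int\tau\,dx$.
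\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acip}]
Put $G_k=C^{-2}D_{q_{2k}}^{1/\ell}$, with $C$ from Proposition~\ref{prop:key}. Then $G_k\to\infty$. Let $k$ be large. By \eqref{eq:follow}, every record $n\ge q_{2k}$ has $\tau(c_n)\ge q_{2k+1}\ge q_{2k}+r_0$. So part (a) of the proposition, applied to the record $q_{2k}$, gives $C|c_n|\le1/G_k$. By part (b), each of the $a_{2k+2}$ steps in \eqref{eq:records} from $q_{2k}$ to $q_{2k+2}$ multiplies $D_n$ by at least $G_k$. Hence
\[G_{k+1}\ge G_k^{\,1+a_{2k+2}/\ell}.\]
It follows that there is $b>0$ with $G_k\ge e^{bP_k}$ for all large $k$.

Now write $\int\tau\,dx=\sum_{r\ge1}|\{\tau\ge r\}|$. For each large record $n=q_{2k}+iq_{2k+1}$ with $0\le i<a_{2k+2}$, group together the $q_{2k+1}$ terms with $n\le r-r_0<n+q_{2k+1}$. By (a), each of these terms is at most $2CD_n^{-1/\ell}\lesssim2^{-i/\ell}/G_k$. Summing over $i$ and $k$,
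\begin{equation}\label{eq:series}
\int_I\tau\,dx\lesssim1+\sum_{k\ge1}q_{2k+1}e^{-bP_k}.
\end{equation}
Since $q_n\le\prod_{i\le n}(1+a_i)$ and $1+a\le(1+a/\ell)^\ell$, we have
\[\log q_{2k+1}\le\ell\log P_k+\sum_{i=0}^k\log(1+a_{2i+1}).\]
The right side is $o(P_k)$, by the hypothesis and because $P_{i+1}\ge(1+1/\ell)P_i$. So the series in \eqref{eq:series} converges, and Lemma~\ref{lem:suff} applies.
\end{proof}

\section{Absence of an acip}\label{sec:noacip}

We begin with the other half of Bruin's criterion \cite{Bru94}.

\begin{lemma}\label{lem:nec}
If $\int_I\tau\,dx=\infty$, then $f$ has no acip.
\end{lemma}

\begin{proof}
We use the map $F$ from the proof of Lemma~\ref{lem:suff}, whose distortion bound did not depend on the integrability of $\tau$. Almost every orbit enters $X$, because a fixed point in $(\min I,0)$ would bound a homterval. Put $t=S_k$ on $W_k^\pm$. Since $|z_k^-|\asymp|z_k^+|$, the integral of $t$ is infinite on each of the four intervals $Y$. By bounded distortion, the mean of $\min\{t\circ F^n,L\}$ over any branch of $F^n$ is at least some $b_L$, where $b_L$ is independent of $n$ and tends to infinity with $L$. The strong law for bounded martingale differences gives $\frac1n\sum_{i<n}t\circ F^i\to\infty$ almost everywhere. So almost every itinerary is eventually a concatenation of prefixes $e_1\cdots e_t$ whose junctions have density zero.

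The zeros of $Q$ have bounded gaps, so some word $1^N$ does not occur in $e_1e_2\cdots$. Let $U=\{x: f^j(x)>0\text{ for }0\le j<N\}$. Almost every orbit visits $U$ with frequency zero. Hence any acip vanishes on $U$, and so on $U'=\bigcup_{j\ge0}f^{-j}(U)$.

On the other hand, $U$ is a neighborhood of the fixed point in $(0,c_1)$. Each $Y$ contains some $W_k^\pm$ with $S_{k+1}=S_k+1$, and $f^{S_{k+1}}$ maps this interval onto $(0,c_1)$. So $|U'\cap Y|>0$, and $U'$ fills a definite proportion of every branch of every $F^n$. Nested branches shrink to points, as there are no homtervals. By the Lebesgue density theorem, $U'$ has full measure in $X$, and hence in $I$. Thus there is no acip.
\end{proof}

The recurrence bound \eqref{eq:lower} below comes from the usual remark that too close a return creates a sink; compare \cite{Prz,NP}.

\begin{proof}[Proof of Theorem~\ref{thm:noacip}]
Let $q=q_{2k}$ be a deep record with $D_q\ge1$, and put $\rho=\kappa D_q^{-1/(\ell-1)}$ for a small constant $\kappa>0$. By \eqref{eq:dist}, $T_q$ contains all points within $\delta/(25D_q)$ of $c_1$. We have $\rho^\ell\le\kappa^\ell/D_q$ and $D_q\rho^{\ell-1}=\kappa^{\ell-1}$. So by \eqref{eq:nonflat} and \eqref{eq:dist} we can choose $\kappa$, independently of $k$, such that $f([-\rho,\rho])\subset T_q$ and $|Df^q|\le1/2$ on $[-\rho,\rho]$. If $|c_q|\le\rho/2$, then $f^q$ contracts $[-\rho,\rho]$ into itself and $f$ has an attracting cycle. Therefore
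\begin{equation}\label{eq:lower}
|c_q|\gtrsim D_q^{-1/(\ell-1)}.
\end{equation}

Theorem~\ref{thm:CE}, whose proof uses only \S\ref{sec:classes}, gives $D_q\le e^{o(q)}$. So $|c_{q_{2k}}|\ge\Lambda^{-q_{2k}}$ for all $k$ beyond some $k_0$. By \eqref{eq:follow}, $|\{\tau\ge r\}|\ge|c_{q_{2k}}|$ for $r\le q_{2k+1}$. Hence
\[\int_I\tau\,dx\ge\sum_{k>k_0}(q_{2k+1}-q_{2k-1})|c_{q_{2k}}|\ge\sum_{k>k_0}a_{2k+1}q_{2k}\Lambda^{-q_{2k}}=\infty,\]
and Lemma~\ref{lem:nec} applies.
\end{proof}

The version of this theorem in \cite{OV} does not need Theorem~\ref{thm:CE}. For that version, insert the trivial bound $D_q\le(\max|Df|)^{q-1}$ in \eqref{eq:lower}.

\section{Failure of the Collet--Eckmann condition}\label{sec:CE}

For large $q=q_{2k}$, the critical orbit spends half of its time in blocks of length $q$ to which Proposition~\ref{prop:key}(a) applies. On such a block the exponential growth rate of the derivative is divided by $\ell$. This is incompatible with a positive maximal growth rate.

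\begin{proof}[Proof of Theorem~\ref{thm:CE}]
The upper limit in the theorem is nonnegative, since $D_n\to\infty$ along the records. Put
\[M_r=\sup_{m\ge1}|Df^r(c_m)|,\qquad\lambda=\limsup_{r\to\infty}M_r^{1/r}\le\max|Df|.\]
It suffices to prove that $\lambda\le1$. Suppose that $\lambda>1$. Fix $\mu>\lambda$, and choose $B\ge1$ with $M_r\le B\mu^r$ for all $r\ge0$.

Let $q=q_{2k}$ be large, and call $m\ge1$ \emph{good} if $\theta_m<1/(2q)$. By \eqref{eq:best}, $\|r\gamma\|>1/(2q)$ for $0<r<q$. So distinct good integers differ by at least $q$, and a good $m$ satisfies $\theta_m+\theta_r<1$ for $0<r<q$. The same inequality holds for $r=q+i$ with $0\le i<r_0$, because then $\theta_m+\theta_r\le2/q+\theta_i$ and $q$ is large. By Lemma~\ref{lem:tau}, $\tau(c_m)\ge q+r_0$. Proposition~\ref{prop:key}(a) now gives
\[|Df^q(c_m)|\le CD_q^{1/\ell}\le CB\mu^{q/\ell}\qquad\text{for every good }m.\]

Let $j,N\ge1$, and let $g$ be the number of blocks $\{m,\dots,m+q-1\}$, with $m$ good, contained in $\{j,\dots,j+N-1\}$. These blocks are disjoint. Their complement consists of at most $g+1$ runs of total length $N-gq$. By the chain rule,
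\[|Df^N(c_j)|\le\bigl(CB\mu^{q/\ell}\bigr)^g\,B^{g+1}\mu^{N-gq}.\]
By equidistribution, $g/N\to1/(2q)$ as $N\to\infty$, uniformly in $j$. Therefore
\[\lambda\le(CB^2)^{1/(2q)}\,\mu^{(1+1/\ell)/2}.\]
Letting $q\to\infty$ and then $\mu\to\lambda$, we obtain $\lambda\le\lambda^{(1+1/\ell)/2}$. This is impossible, since $\lambda>1$ and $\ell>1$.
\end{proof}

\end{document}
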